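\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\defproblem}[3]{\par\vspace{1mm}\noindent\fbox{\begin{minipage}{0.97\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\par\vspace{1mm}}
\newcommand{\nmc}{\textsc{Node Multiway Cut}\xspace}
\newcommand{\vclp}{\textsc{Vertex Cover above LP}\xspace}
\newcommand{\asat}{\textsc{Almost 2-SAT}\xspace}
\newcommand{\ov}{\triangleleft}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction}
\newtheorem*{branch}{Branching rule}

\begin{document}
\title{Multiway Cut above the LP bound: breaking the $4^{k-LP}$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
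\maketitle

\begin{abstract}
Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk solved \nmc in time $O^*(4^{k-LP})$, and hence in time $O^*(2^k)$. We give a randomized algorithm that lowers both bases by an absolute constant, for any number of terminals. For the special cases \vclp and \asat we also prove a sparsification theorem: they have randomized subexponential parameterized algorithms whenever 3-SAT has a subexponential algorithm.
\end{abstract}

\section{Introduction}

A minimum cut between two vertices can be found in polynomial time, but separating three vertices from one another is already NP-hard~\cite{dahlhaus}. We study the vertex-deletion problem with an arbitrary number of terminals.

\defproblem{\nmc}{A graph $G=(V,E)$, terminals $T\subseteq V$ and an integer $k$.}{Can we remove at most $k$ non-terminals so that no component contains two terminals?}

Marx~\cite{marx} showed that the problem is fixed-parameter tractable, and Chen et al.~\cite{chen} solved it in time $O^*(4^k)$, where $O^*$ hides polynomial factors. Stronger results measure $k$ against a lower bound. For an instance $I=(G,T,k)$, let $LP(I)$ be the optimum of
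\begin{equation}\label{eq:lp}
\min\Big\{\sum_{v\notin T}d_v \;:\; d\ge 0,\ \ \sum_{v\in P\setminus T}d_v\ge 1\text{ for every path $P$ between two terminals}\Big\},
\end{equation}
and let $m(I)$ be the maximum, over $t\in T$, of the size of a minimum cut between $t$ and $T\setminus\{t\}$. Put $L(I)=k-LP(I)$. Building on work of Guillemot~\cite{guillemot}, Cygan et al.~\cite{cygan} obtained the running time $O^*(4^{L(I)})$. From it they derived the bounds $O^*(2^{k-m(I)})$ and $O^*(2^k)$, and an $O^*(4^k)$ algorithm for \asat.

Their method has since been extended to many problems~\cite{iwy} and made to run in linear time~\cite{iyy}. Smaller bases are known in special cases. Cao et al.~\cite{cao} solve the edge-deletion variant in time $O^*(1.84^k)$. Lokshtanov et al.~\cite{lnrrs} solve \vclp in time $O^*(2.3146^{k-LP})$, which gives the same base for \asat and \textsc{Odd Cycle Transversal}. For \nmc itself, the bases $4$ and $2$ have to our knowledge never been improved.

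\paragraph{Our results}
In Section~\ref{sec:alg} we prove that there is an absolute constant $c<2$ such that \nmc can be solved in randomized time $O^*(c^{2L(I)})$, and therefore in time $O^*(c^{k-m(I)})$ and $O^*(c^k)$. This result is unconditional. The algorithm uses polynomial space and never accepts a NO-instance. The value of $2-c$ that we obtain is extremely small.

The algorithm of~\cite{cygan} makes $2L(I)$ binary choices. We show that either a bounded lookahead finds a better branching, or the graph looks like a cubic tree near the terminals. In the second case, either the choices of an optimal solution differ statistically from fair coin tosses, or a constant fraction of them can be made correctly in more than one way. A slightly biased random choice profits in both situations. We use the $k$-submodular view of~\eqref{eq:lp} from~\cite{iwy}, and our treatment of surplus one follows ideas of~\cite{cao,lnrrs}.

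Two recent manuscripts~\cite{openai,claude} announce subexponential algorithms for 3-SAT. Kundu et al.~\cite{kundu} transfer such algorithms to several parameterized problems, including \textsc{Vertex Cover} parameterized by the solution size. In Section~\ref{sec:2sat} we do this for the smaller parameter $k-LP$. It follows that, if 3-SAT is subexponential, then the base $2.3146$ can be replaced by any constant greater than $1$ for all three problems above.

\paragraph{Notation}
Graphs are undirected. A \emph{root} is a vertex of $N(T)$, and its \emph{label} is the adjacent terminal, which will be unique. Vertices outside $N[T]$ are \emph{inner}. To \emph{delete} a vertex is to remove it and decrease $k$ by one. To \emph{bypass} it is to turn its neighbourhood into a clique and remove it; this retains exactly the solutions that avoid it. We write $\mu(I)=2L(I)$, with $\mu(I)=-\infty$ if two terminals are adjacent. Neither operation increases $\mu$.

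\section{Algorithms for \textsc{Multiway Cut}}\label{sec:alg}

We start from the half-integrality of the relaxation.

\begin{lemma}[\cite{gvy}]\label{lem:gvy}
If no two terminals are adjacent, one can find in polynomial time disjoint and pairwise non-adjacent sets $U_t\ni t$, for $t\in T$, such that $d_v=\frac12\min(2,|\{t:v\in N(U_t)\}|)$ is optimal for~\eqref{eq:lp}.
\end{lemma}

A \emph{labelling} is a map $x\colon E\to T\cup\{0\}$ that gives the value $t$ to every edge at a terminal $t$. Edges of value $0$ are \emph{unlabelled}, and $o$ is the labelling that labels only the edges at terminals. The \emph{weight} $d_x(v)$ of a non-terminal is $0$ if all edges at $v$ have the same value, $2$ if two different terminals occur among these values, and $1$ otherwise. A non-terminal is \emph{touched} by $x$ if $x$ and $o$ differ on an edge at it. The \emph{surplus} of $x$ is $s(x)=\sum_v d_x(v)-2LP(I)$.

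Since $d_x/2$ is feasible for~\eqref{eq:lp}, the surplus is a non-negative integer. Labelling the edges that meet $U_t$ by $t$ gives surplus zero. We can \emph{impose} a label $t$ on an edge $uv$ by replacing it with $ut$ and $vt$, so we can minimize the surplus under prescribed labels in polynomial time. Minimum solutions are the sets $\{v:d_x(v)=2\}$ for the labellings $x$ of least surplus among those that label every edge.

If we delete a set $W$ and bypass a disjoint set $K$, then either two terminals become adjacent or $\mu$ drops by at least
\begin{equation}\label{eq:gain}
s(y)+\sum_{v\in W}(2-d_y(v))\qquad\text{for some labelling $y$ with $d_y=0$ on $K$.}
\end{equation}
To compute $y$, apply Lemma~\ref{lem:gvy} to the new instance, add to each $U_t$ the adjacent components of $G[K]$, and label the edges of $G$ that meet $U_t$.

Let $x\sqcap y$ keep the labels on which $x$ and $y$ agree. Let $x\sqcup y$ take the labels of both, leaving an edge unlabelled if they conflict. Going through the possible weights gives the $k$-submodular inequality $d_{x\sqcap y}(v)+d_{x\sqcup y}(v)\le d_x(v)+d_y(v)$; see~\cite{iwy}. The labelling $x\ov y=(x\sqcup y)\sqcup y$ overwrites $x$ with the labels of $y$. If $x$ labels every edge, then $(x\sqcup y)\sqcap y=x\sqcap y$, so
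\begin{equation}\label{eq:over}
d_{x\ov y}(v)\le d_x(v)+2d_y(v)-2d_{x\sqcap y}(v).
\end{equation}

\begin{definition}
A \emph{branching} of $I$ is a list of instances $I_i$, none with more vertices than $I$, such that $I$ is a YES-instance if and only if some $I_i$ is. Each $I_i$ comes with an integer \emph{gain} $g_i\ge0$, bounded by an absolute constant, such that $\mu(I_i)\le\mu(I)-g_i$. The branching is a \emph{saving} if $\sum_i2^{-g_i}<1$.
\end{definition}

The answer NO counts as an empty saving. Splitting a bounded number of times into two cases of gain one gives $\sum_i2^{-g_i}=1$. Such a branching becomes a saving once any case is discarded or replaced by a saving of its own. Most lemmas below hold \emph{up to savings}. This means that the proof gives a polynomial-time procedure that turns a counterexample, such as a labelling or a set of vertices, into a saving of $I$.

\subsection*{Reduction rules}

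We always apply the first applicable rule. The first one comprises Reductions 1--3 of~\cite{cygan}.

\begin{reduction}\label{red:lp}
If $\mu(I)<0$, return NO. Delete a vertex adjacent to two terminals. Bypass a root if this leaves $LP(I)$ unchanged.
\end{reduction}
By~\cite{cygan} this is sound. Once it is exhausted, $2LP(I)=|N(T)|$ and every optimal solution of~\eqref{eq:lp} is positive on all roots.

\begin{reduction}\label{red:small}
Remove an edge between roots with the same label. Bypass a connected set of inner vertices that has at most two neighbours, or whose neighbours are all roots with one label.
\end{reduction}
A solution that meets a set with at most two neighbours can take one neighbour instead, and the other cases are clear.

Call an instance \emph{rigid} if every root has a unique label, $2LP(I)=|N(T)|$, and only $o$ has surplus zero. If neither rule applies, the instance is rigid. Indeed, a labelling of surplus zero then has the weights of $o$, so any additional labels would exhibit an application of Reduction~\ref{red:small}.

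For a labelling $y$, let $W(y)$ be the set of touched roots of weight at most one, and let $K(y)$ be the set of all other touched vertices.

\begin{lemma}\label{lem:dich}
Let $I$ be rigid, let $s(y)=1$, and let $x$ be a labelling of all edges that defines a minimum solution $X$. Either $x\ov y$ also defines a minimum solution, or $W(y)\subseteq X$, $K(y)\cap X=\emptyset$, and no inner vertex has weight two in $y$.
\end{lemma}
\begin{proof}
Suppose $s(x\ov y)>s(x)$. The difference is even, so summing~\eqref{eq:over} shows that $x\sqcap y=o$ and that equality holds in~\eqref{eq:over} at every vertex. At a touched inner vertex this forces $d_y\le1$ and $d_x=0$. At a root with $d_y=2$ it forces $d_x=0$. At a root of $W(y)$, some edge carries the label of the root in $y$ but not in $x$, so $d_x=2$.
\end{proof}

Each of the next two rules is sound under either outcome of the lemma.

\begin{reduction}\label{red:zero}
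If a labelling of surplus one touches an inner neighbour $q$ of a root and gives it weight zero, bypass $q$.
\end{reduction}

\begin{reduction}\label{red:edge}
If a labelling of surplus one gives weights zero and two to non-adjacent roots with different labels, join them by an edge.
\end{reduction}

The rules never increase $\mu$ and can be exhausted in polynomial time. We call the result \emph{reduced}.

\begin{lemma}\label{lem:mate}
Up to savings, the following holds in a rigid instance.
\begin{enumerate}
\item Every root has weight zero in some labelling of surplus one.
\item No labelling of surplus one gives weight two to an inner vertex.
\item If $s(y)=1$ and $y$ touches at least two roots, then $y$ has a \emph{mate}: a labelling of surplus one with weight two on $W(y)$ and zero on $K(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:gain}, deleting or bypassing a root has gain one. If (a) fails, bypassing has gain two. For (b) and (c), Lemma~\ref{lem:dich} lets us either impose $y$, with gain one, or delete $W(y)$ and bypass $K(y)$. If $y$ violates (b), the second case is not needed. If $y$ touches two roots, the second case has gain two unless the labelling in~\eqref{eq:gain} is a mate.
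\end{proof}

\subsection*{Links}

A \emph{link} of a reduced instance is a connected component of $G[N(T)]$.

\begin{lemma}\label{lem:link}
Up to savings, no labelling of surplus one touches two links, and every link $C$ has the following form. It is bipartite with sides $W_0,W_1$, one of which is empty if $|C|=1$. Exactly two inner vertices are adjacent to $C$. For each of them, its neighbours in $C$ lie on one side and have one label. If $\alpha_i$ of the two are adjacent to $W_i$, then $|W_{1-i}|-|W_i|=1-\alpha_i$.
\end{lemma}
\begin{proof}
Let $s(y)=1$, where $y$ either gives weight zero to a chosen root or touches two links. If $y$ touches only one root, that root forms a link. It has at most two inner neighbours by Reduction~\ref{red:zero}, and at least two by rigidity.

Otherwise take mates repeatedly. The set of touched roots never shrinks. So we reach a labelling and a mate of it that touch the same set $C$ of roots, with opposite weights in $\{0,2\}$. Let $W_0$ and $W_1$ be their sets of roots of weight zero. These sets are independent, they are non-empty because $|C|\ge2$, and $C$ is a union of links.

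By Reduction~\ref{red:zero} and Lemma~\ref{lem:mate}(b), each of the $\alpha_i$ inner neighbours of $W_i$ has weight one in the corresponding labelling. Hence it sees one label, and by the definition of a mate no inner vertex is adjacent to both sides. Also $|W_{1-i}|-|W_i|+\alpha_i\le1$. Labelling only the edges at $W_i$ shows, by rigidity, that equality holds and that each root of $W_{1-i}$ has a neighbour in $W_i$. Thus $\alpha_0+\alpha_1=2$.

The same lower bounds, applied to a single link inside $C$, show that it is adjacent to both inner vertices. If $C$ contained two links, they would therefore contain roots $u_1,u_2$ on the same side and with the same label. Reduction~\ref{red:edge} would then join $u_1$ to a neighbour of $u_2$. So $C$ is one link.
\end{proof}

Let $H$ be the multigraph on the inner vertices that has the edges of $G$ between them, called \emph{plain}, and one edge for each link. Each of the two \emph{ends} of a link has a label. Two ends at one vertex have different labels, since otherwise labelling the edges at the two adjacent sides would have surplus at most one.

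A \emph{state} of a link keeps one side and deletes the other. An end is \emph{active} if it is adjacent to the kept side. A link is \emph{even} if each state has one active end. Otherwise it is \emph{odd}, and both ends or neither are active. An odd link is \emph{special} if its ends have equal labels and are joined by a plain edge, its \emph{special edge}. All other links are \emph{ordinary}.

A \emph{configuration} consists of a set $X$ of inner vertices and a state of each link. It is \emph{valid} if no plain path in $H-X$, possibly of length zero, joins active ends with different labels. Its \emph{cost} is
\[
2|X|+\#\text{links}-\#\text{active ends}.
\]
A valid configuration describes a multiway cut, and its cost is twice the size of the cut minus $|N(T)|$. Conversely, take a minimum solution and apply Lemma~\ref{lem:dich} to each link in turn, with $y$ labelling the edges at a non-empty side. This puts the link into a state and does not affect other links. Hence \emph{$I$ is a YES-instance if and only if some valid configuration has cost at most $\mu(I)$.}

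Choosing a state of a link $C$ gives a \emph{child} $I_C$. To form it, we remove $C$, decrease $k$ by the size of the deleted side, and join each active end to its terminal. If $C$ is special and active, we also remove its special edge. By Lemma~\ref{lem:link}, labellings can be transferred in both directions, where for the moment we measure surplus in $I_C$ against its number of roots.
\begin{itemize}
\item A labelling of $I_C$ extends to $I$ with the same weights outside $C$. The surplus grows by at most one, and it grows by one only if the weights on $C$ are \emph{those of the state}: zero on the kept side and two on the deleted side.
\item A labelling of $I$ with the weights of the state on $C$ restricts to $I_C$. The surplus drops by at least one, and weights can change only at the inactive ends of $C$.
\end{itemize}

\begin{lemma}\label{lem:child}
Up to savings, every child $I_C$ is rigid and $\mu(I_C)=\mu(I)-1$. Moreover, let $y$ be a labelling of $I_C$ of surplus one that has the weights of a state on a link $D\ne C$ of $I$. Let $z$ be an end of $D$ that is active in this state and is not an end of $C$. Then $y$ labels no edge at $z$ other than the edges to $D$ and the special edge of $D$.
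\end{lemma}
\begin{proof}
Extend a labelling of $I_C$ of surplus at most zero to $I$. The extension is $o$, or it has surplus one and touches $C$. So it touches no other link, and by Reduction~\ref{red:zero} it gives positive weight to every touched end. The given labelling therefore has weight one on the roots of $I_C$ and zero elsewhere. If it is not $o$, it labels a component of inner vertices of $I_C$ that contains no end of a link of $I$. All neighbours of that component are ends of $C$, contrary to Reduction~\ref{red:small}. This proves the first claim.

Suppose that $y$ labels another edge at $z$. Transfer $y$ to $I$ and then to $I_D$, where it touches the root $z$. Its surplus there is exactly one, so it has the weights of a state on $C$. Either it or its mate gives weight two to $z$, and both have the weights of a state on $C$. Transferring that labelling to the child for this state contradicts Lemma~\ref{lem:mate}(b).
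\end{proof}

By rigidity, an end $z$ always has an edge other than those listed in the lemma.

Suppose that we bypass some inner vertices of a child $I_C$ and reduce it, obtaining an instance $J$ that satisfies Lemma~\ref{lem:link}. This keeps the LP optimum and can only make bypassing a root more costly, so $J$ has the same roots as $I_C$. Each link of $J$ is a union of links of $I$ and of active ends of $C$. Call the components of the set of all bypassed vertices \emph{blocks}. A valid configuration of $J$ gives a valid configuration of $I$ that costs one more and whose set $X$ avoids the blocks.

\begin{lemma}\label{lem:lift}
Let $C'$ be a link of $J$. If a block is adjacent to $C'$, then all roots adjacent to that block lie in $C'$. For a state of $C'$ with non-empty kept side $W$, label the edges of $I_C$ that meet $W$ or a block adjacent to $W$. This labelling, the \emph{lift} of the state, has surplus one and has the weights of the state on $C'$.
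\end{lemma}
\begin{proof}
If the roots adjacent to a block have at least two labels, they are connected in $J$. If they have one label, then the block has an inner neighbour, because $I_C$ is rigid. Ends at that neighbour have distinct labels, so again the roots lie in one link. The lift is thus well defined, and its weights are at most those obtained by labelling the edges at $W$ in $J$. Rigidity gives equality.
\end{proof}

\subsection*{The graph near the links}

\begin{lemma}\label{lem:regular}
Up to savings, a reduced instance is \emph{regular}: it satisfies Lemma~\ref{lem:link}, and every link $C$ with ends $a,b$ has the following properties.
\begin{enumerate}
\item No other link joins $a$ and $b$. No plain edge does, unless $C$ is special.
\item If $C$ is ordinary, $a$ has degree three in $H$. If $C$ is special, $a$ has degree four and meets no other link.
\item If $a$ has two plain neighbours other than $b$, they are not adjacent in $G$, and they are not both adjacent to $b$ in $G$.
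\item In the child where $a$ is active, Reduction~\ref{red:zero} applies to no neighbour of $a$.
\item If $C$ is odd, every set of inner vertices that contains $a,b$ and meets no other link has at least three inner neighbours.
\end{enumerate}
\end{lemma}
\begin{proof}
If two odd links join $a$ and $b$, branch on both. The case where both are inactive can be discarded, since activating both and adding $a,b$ to $X$ costs no more. The argument below, applied first to the even links, excludes all other parallel links. So when $C$ is odd we may assume that no link is parallel to it.

Take the child where $a$ is active. If Reduction~\ref{red:zero} applies to a neighbour of $a$, apply it. If $C$ is even, bypass $b$; this is allowed because a solution containing $b$ also solves the other child. Reduce the result to an instance $J$. Then $J$ and the other child form a branching. We refine it by branching on links of $J$, or on a root of a child of $J$. A case can be discarded if its configurations can be changed, at no cost, into valid ones with the other state of $C$.

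Let $C'$ be the link of $J$ that contains $a$, and let $Q$ consist of $a$ and the blocks adjacent to $C'$. Every link $D\subseteq C'$ of $I$ has an end at $a$. Otherwise the lift of the state that deletes $a$, transferred to a child $I_D$, contradicts Lemma~\ref{lem:mate}(b). The same holds for $b$ if $b\in C'$.

\emph{Case 1: $b\in C'$.} Then $C$ is odd, so $C'=\{a,b\}$. The only inner neighbours of $Q\cup\{b\}$ are the ends $z_a,z_b$ of $C'$, where $z_a$ is active when $a$ is kept. Discard the case where $a$ is kept and $b,z_a\in X$. There we can deactivate $C$ and take $b$ out of $X$, because $Q\cup\{b\}$ then has no active end and at most one neighbour outside $X$.

From now on $b\notin C'$. The \emph{exits} of $Q$ are the inner vertices of $J$ adjacent to $Q$, and the links at $a$ that do not lead to $b$. We claim that there are exactly two. Let $D$ be such a link, with other end $z$, and apply Lemma~\ref{lem:child} to the lift in which $z$ is active. It shows that $z$ lies in no block, so $z$ is an end of $C'$. All neighbours of $z$ in $C'$ are kept in this state. Hence the lift labels every edge from $z$ to $Q$ or to another link inside $C'$. Such an edge could only be a special edge $za$ of $D$. But then $a$ would be kept while $D$ is active at $a$, which is impossible. So there is no such edge, $D$ is ordinary, and the exits correspond bijectively to the two ends of $C'$. We have also shown that all ends in $Q$ are at $a$ or $b$.

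\emph{Case 2: $b\in Q$ and an odd link $D$ joins $a$ and $b$.} Here $C$ is even. In the state of $C'$ that keeps $a$, all links inside $C'$ are inactive at $a$. Each of them deletes at least as many roots as it keeps, and $D$ deletes one more. By Lemma~\ref{lem:link}, at most one end of $C'$ is active. Discard the case where $a$ is kept and this end, if it exists, is in $X$. There the plain component of $a$ lies within $Q$. We can therefore switch both $C$ and $D$ and add $b$ to $X$, which leaves one active end in that component.

\emph{Case 3: $b\in Q$ and all links between $a$ and $b$ are even.} Say that $v\in\{a,b\}$ \emph{separates} if no plain path through $Q\setminus\{v\}$ connects the two exits, where a link exit is attached at $a$. Name the two vertices $u,v$ so that $v$ separates or $u$ does not. Given a valid configuration with $u\in X$, replace $X\cap Q$ by $\{v\}$ and make all links between $a$ and $b$ active at $v$. If $|X\cap Q|\ge2$, also add a vertex that cuts off one exit, namely that exit or $a$. The result is valid and costs no more. So we branch on $C$ and then on its active end, and discard the case where that end is $u$ and is deleted.

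\emph{Case 4: $b\notin Q$.} Then (a) holds. A block in $Q$ contains no end, so by Reduction~\ref{red:small} it is adjacent to $a$ and to two exit vertices. Hence $Q\neq\{a\}$ implies that $C'=\{a\}$ and that the ends $z_1,z_2$ of $C'$ are joined by a plain edge of $J$. Whenever $C'=\{a\}$ and such an edge exists, discard the case where all active ends of $C$ are in $X$. There we can switch $C$, take $a$ out of $X$, and add $b$ if it is not yet in $X$. The cost does not grow. A new path between active ends must pass through $z_1$ and $z_2$, which were already connected.

So we may assume $Q=\{a\}$. This gives (d), the degrees in (b), and (c) apart from its last clause for odd $C$. A special link shares no end with another link, because link exits are ordinary.

For (e), note that $a$ and $b$ lie in different links of $J$. If a set $S$ violates (e), branch on both links and discard the case $a,b\in X$. There we can deactivate $C$ and replace $X\cap S$ by at most one neighbour of $S$. Taking $S=\{a,b\}$ completes (c).
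\end{proof}

In a regular instance, a \emph{step} on a link $C$ takes a child, bypasses the inactive ends of $C$, and reduces the result. For a special link we make a step only with the active state, and otherwise just take the child.

To see that no YES-instance is lost, note that an end can be switched on at no cost, by adding the other end to $X$ if the link is odd. It can be switched off at cost at most two, by adding the other end to $X$ if the link is even. We may therefore \emph{adjust} a valid configuration at each end $v$ of $C$ as follows, without increasing its cost.
\begin{itemize}
\item If $v$ is active and in $X$, switch on all ends at $v$.
\item If $v$ is inactive, is in $X$ and has a plain neighbour, replace it in $X$ by that neighbour.
\item If $v$ is inactive and has no plain neighbour, take it out of $X$ and make exactly one of its two other ends active.
\end{itemize}

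\begin{lemma}\label{lem:step}
Up to savings, a step on $C$ changes $H$ as follows. It removes $C$, with its special edge if any, and at each end $v$ it merges the two remaining edges into one. The new edge is plain if $v$ is inactive and both edges were plain. Otherwise it is an ordinary link, formed by the roots of the merged links and by $v$ if $v$ is active. Adjusted configurations with the chosen state of $C$ are configurations of the new instance.
\end{lemma}
\begin{proof}
We first show that only the inactive ends of $C$ are bypassed. By Lemmas~\ref{lem:lift} and~\ref{lem:regular}(d), no block is adjacent to an active end of $C$. If a block contains an end $q$ of a link $D\ne C$, consider the lift in which this end is active. By Lemma~\ref{lem:child}, $q$ is an end of $C$. Transferring the lift to $I_D$ and using Lemma~\ref{lem:regular}(d) shows that the block is $\{q\}$.

Any further vertex is thus bypassed by Reduction~\ref{red:small}, within a block adjacent to no root. Take the first such application and add to its set the adjacent inactive ends of $C$. We get a connected set $S$ with at most two neighbours in $I_C$. It contains an end of $C$, since $I$ is reduced, and only one, by Lemma~\ref{lem:regular}(e). In the other child, labelling the edges that meet $S$ has surplus at most one. This contradicts Lemma~\ref{lem:regular}(d).

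By Lemma~\ref{lem:regular}(a,c), the merging creates no loops and no parallel plain edges. Before Reduction~\ref{red:edge} is applied, the components of the roots are the links described in the statement. It remains to exclude that two of them are united, in which case they share both ends, and that a new special link appears. If a component involved contains a link of $I$, that link has an end $z$ that is not an end of $C$. Take the lift in which $z$ is active, and in the second case also label the edge or path that gave the special edge. This labelling contradicts Lemma~\ref{lem:child}. Otherwise each component involved is a single end of $C$, which Lemma~\ref{lem:regular}(c) excludes. Finally, the adjustments make a configuration keep exactly one side of each new link.
\end{proof}

The next lemma is our source of alternative solutions. For a set $S$ of vertices of degree three in $H$, we mark each edge \emph{in} or \emph{out} at each of its endpoints in $S$.

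\begin{lemma}\label{lem:flip}
Take a valid configuration and a marking at $S$ with the following properties. Active ends are marked in. A plain edge marked out leads to a vertex of $S$, where it is marked in. Vertices of $S\cap X$ have three in-marks, and vertices of $S\setminus X$ have one.

Let $\gamma$ be a cycle of $H[S]$ on which every plain edge and every inactive end has an out-mark. Reverse all marks on $\gamma$, switch its links, and let $X\cap S$ be the set of vertices that now have three in-marks. The new configuration is valid and has the same cost.
\end{lemma}
\begin{proof}
Every vertex still has one or three in-marks. Their total $|S|+2|X\cap S|$ changes exactly as the number of active ends does, so the cost is unchanged. Suppose that a plain path joins two active ends and avoids the new set $X$. A maximal subpath inside $S$ with $p$ vertices has an in-mark on each of its $p-1$ edges, and one more at each extremity. This is impossible, as its vertices have only $p$ in-marks. So the path avoids $S$, and its labels agree because the old configuration is valid.
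\end{proof}

Let $H^-$ be $H$ without the special edges.

\begin{lemma}\label{lem:tree}
Fix a constant $\rho$. Up to savings, the following holds in the graph $H^-$ of a reduced instance.
\begin{enumerate}
\item Every vertex within distance $\rho$ of an end has degree three.
\item No such vertex lies on a cycle of length at most $\rho$.
\item If a plain path of length at most $\rho$ joins ends of two different links, then both links are ordinary and the two labels differ.
\end{enumerate}
\end{lemma}
\begin{proof}
We make boundedly many steps, and may assume that Lemmas~\ref{lem:regular} and~\ref{lem:step} hold throughout. Steps preserve the degrees of the remaining vertices. Activating an end nearest to a given vertex brings a new ordinary link closer to that vertex. Repeating this and using Lemma~\ref{lem:regular}(b) proves (a), and also the claim about ordinary links in (c).

Let $\gamma$ be a cycle as in (b) that contains no special link. By approaching it in the same way, we may assume that it contains a link $C$. We take this instance as $I$ and describe a sequence of steps whose outcome can be discarded.

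Each later link is a path of $H$. When a step removes it, we mark the edges of this path. We do so in such a way that ends are marked in exactly when active, plain edges get one mark of each kind, and each internal vertex has three in-marks if deleted and one otherwise. These marks are obtained by undoing the mergers one at a time. If the merged vertex was active, its two edges are both marked in when it is deleted, and both out when it is kept. If it was inactive, exactly one of them is marked in. Call a vertex \emph{finished} when all three of its edges have been removed.

Begin with a step on $C$ that activates an end. The remaining edges of $\gamma$ form a path with an extreme edge in a new link. Step on that link. If part of the path survives, choose a state that activates an endpoint of that part, and repeat. After at most $\rho$ steps all vertices of $\gamma$ are finished.

Let $S$ be the set of vertices reachable from $\gamma$ by following plain edges from an out-mark to an in-mark. Its unfinished vertices are roots of the current instance, and there are at most $2\rho$ of them. Step on a link that contains one. If it contains only one, delete that root. Otherwise choose a state with at most one active end. Either way the number of unfinished vertices in the updated set $S$ decreases, so after at most $2\rho$ steps there are none. Lemma~\ref{lem:flip} now applies to every valid configuration of $I$ that comes from the final instance, and it switches $C$. We discard that instance and obtain a saving.

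Next suppose that a path as in (c) has equal labels. Its two links are ordinary, so by the above their other ends are off the path. Activating one end of the path gives a shorter such path. We eventually reach two ends with equal labels at one vertex, which is impossible. Finally, a short cycle through a special link contains no other link, by (c). Activating the special link turns the cycle into a path that violates (c).
\end{proof}

\subsection*{A biased choice}

Fix $j=240$, $r=2^{250}$ and $M=2^{r+3}$. Let $I$ have $N\ge1$ links and satisfy Lemma~\ref{lem:tree} with $\rho=3r$. We define a branching $\mathcal B_e$ for each of the $2N$ ends $e$.

First branch on the link of $e$, and stop if $e$ is inactive. Otherwise make the step, and call the vertex of $e$ \emph{reached} at depth zero. Then examine in turn each reached vertex $v$ of depth less than $r$, by making the two steps on the link that contains the root $v$. By Lemma~\ref{lem:tree}, this link arises from just the two \emph{further} edges of $v$ in $H^-$, those by which $v$ was not reached. If $v$ is kept, the other endpoints of its further plain edges are reached at the next depth. The gain $g(\ell)$ of a leaf $\ell$ is the number of choices leading to it, so the numbers $2^{-g(\ell)}$ form a probability distribution on the leaves.

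A valid configuration determines a leaf $\ell(e)$, through the state of $e$ and the membership of reached vertices in $X$. If its cost is at most $\mu(I)$, then $\ell(e)$ is a YES-instance. Indeed, we can adjust the configuration at each step, and by Lemma~\ref{lem:tree}(b) this never changes the status of a vertex that is examined later.

For a function $\phi(e,\ell)$, let $\bar\phi_e=\sum_\ell2^{-g(\ell)}\phi(e,\ell)$ and $\bar\phi=\sum_e\bar\phi_e$.

\begin{lemma}\label{lem:score}
We can compute in polynomial time a function $\phi$ with values in $[0,M]$ and the following property. Suppose that $I$ is a YES-instance, and fix a valid configuration of minimum cost. Let $h$ be the number of ends $e$ for which at least two leaves of $\mathcal B_e$ are YES-instances. Then
\[
\sum_e\phi(e,\ell(e))\le\bar\phi-0.4N+Mh.
\]
\end{lemma}
\begin{proof}
For a leaf, let $Z_i$ count the vertices reached at depth $i$, and let $\Delta$ count the examined vertices that are deleted. Let $K_i$ and $K_i'$ count the further edges that are links, at kept and at deleted vertices of depth $i$ respectively. Each examined vertex has two further edges and is kept with probability $1/2$. So, for $i<r$,
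\[
\bar Z_0=N,\qquad \bar Z_{i+1}+\bar K_i=\bar Z_i,\qquad \bar K_i'=\bar K_i,\qquad \bar\Delta=\tfrac12\sum_{i<r}\bar Z_i.
\]
In the fixed configuration, no vertex outside $X$ is reached from two ends, by validity and Lemma~\ref{lem:tree}(b,c). Hence a vertex of $X$ is reached at most once through each of its three edges.

\emph{Case 1: $\bar\Delta\ge6N$.} Take $\phi=\Delta$. Deactivating all odd links and deleting the active end of every even link costs at most $2N$. Thus $2|X|-N\le2N$, and $\sum_e\Delta(e,\ell(e))\le3|X|\le4.5N$.

\emph{Case 2: $\bar\Delta<6N$.} The sequence $\bar Z_i$ is non-increasing, so $\bar Z_i\le12N/i$ for $1\le i\le r$. At leaves with $Z_r=0$ put $K=\sum_{i<j}K_i$ and $K'=\sum_{i<j}K'_i$. At other leaves put $K=K'=0$. Both sums are at most $2^{j+1}$, so
\[
\bar K,\ \bar K'\ \ge\ N-\bar Z_j-2^{j+1}\bar Z_r\ \ge\ 0.9N.
\]
Take $\phi=5K+K'+2Z_0$, so that $\bar\phi\ge7.4N$. Let $\kappa,\kappa',A$ be the sums of $K,K',Z_0$ over the leaves $\ell(e)$. It suffices to prove that $5\kappa+\kappa'+2A\le7N+Mh$. By Lemma~\ref{lem:tree}, special links play no part in $\kappa$ and $\kappa'$.

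Let $e$ be an active end of an ordinary link at a vertex outside $X$, with $Z_r=0$ at $\ell(e)$. Call the set of kept vertices of $\ell(e)$ the \emph{twig} of $e$. It is a whole plain component of $H-X$, it is a tree, and $e$ is its only active end. Let $S$ consist of all twigs and all vertices of $X$ of degree three in $H$. Mark the further edges of twig vertices out, and everything else in. This marking satisfies the assumptions of Lemma~\ref{lem:flip}.

Define a multigraph $\Gamma$ whose $N$ nodes are the links. Its edges are of two kinds, and each is \emph{owned} by the end called $e$ below.
\begin{itemize}
\item For each inactive end $e'$ on the twig of an end $e$, join the links of $e$ and $e'$.
\item For each $v\in S\cap X$ with an active end, fix one such end $e_v$. For each other active end $e$ at $v$, and each end $e$ whose twig is adjacent to $v$ by a plain edge, join the links of $e$ and $e_v$.
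\end{itemize}
There are at least $\kappa$ edges of the first kind. At most $2N-A-\kappa$ inactive ends lie at vertices of $X$, and each is counted at most twice in $\kappa'$. A vertex $v\in S\cap X$ with $\alpha\ge1$ active ends and $\tau$ adjacent twigs gives $\alpha-1+\tau$ edges of the second kind. Its active ends are counted at most $\alpha(\alpha-1+\tau)\le3(\alpha-1+\tau)$ times in $\kappa'$. Therefore
\[
3|E(\Gamma)|\ \ge\ 3\kappa+\kappa'-2(2N-A-\kappa)\ =\ 5\kappa+\kappa'+2A-4N.
\]

Subdivide each link by a midpoint. Then $\Gamma$ arises from a subgraph by contracting disjoint trees, each formed by a midpoint with the twigs of its ends and the vertices $v$ for which it supplies $e_v$. So a cycle of $\Gamma$ gives a cycle $\gamma$ of $H[S]$ as in Lemma~\ref{lem:flip}. Suppose that it uses an edge owned by $e$. Then $\gamma$ contains the link of $e$, or it passes through the twig of $e$ without using that link. Reversing $\gamma$ either switches the link, or puts into $X$ the vertex of that passage nearest to $e$. In both cases we get a configuration of minimum cost that determines a different leaf of $\mathcal B_e$.

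Thus the edges owned by ends with only one YES-leaf form a forest. Every end owns at most $2^{r+1}$ edges, so $|E(\Gamma)|\le N+2^{r+1}h$, and the claim follows.
\end{proof}

\begin{branch}
If a saving has been found, choose $I_i$ with probability proportional to $2^{-g_i}$. Otherwise choose an end $e$ uniformly at random, and choose a leaf $\ell$ of $\mathcal B_e$ with probability
\[
2^{-g(\ell)}\Big(1+\frac{\bar\phi_e-\phi(e,\ell)}{2M}\Big).
\]
\end{branch}

\begin{theorem}\label{thm:main}
There is an absolute constant $c<2$ and a randomized algorithm that solves a \nmc instance $I$ in time $O^*(c^{2L(I)})$ and polynomial space. It rejects every NO-instance, and accepts every YES-instance with probability at least $1/2$.
\end{theorem}
\begin{proof}
One trial reduces the instance, accepts if it has not been rejected and no root remains, and otherwise applies the branching rule and repeats. While building the branchings $\mathcal B_e$, we run the construction of Lemma~\ref{lem:link} and test the conclusions of Lemmas~\ref{lem:regular}, \ref{lem:step} and~\ref{lem:tree}. These tests need only LP computations and the enumeration of vertex sets of bounded size, and a failed test yields a saving. Each round decreases $\mu$, so a trial takes polynomial time. It never accepts a NO-instance.

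Let $I$ be a YES-instance. Let $g$ be the gain of the chosen instance, and let $Y$ indicate that it is a YES-instance. We have $g\le g^*$ for an absolute constant $g^*$. For a saving, $\mathbb E[Y2^g]\ge1/(1-2^{-g^*})$. Otherwise, the bracket in the branching rule is at least $1/2$, so Lemma~\ref{lem:score} gives
\[
\mathbb E[Y2^g]\ \ge\ \frac1{2N}\Big(2N+\frac{0.4N-Mh}{2M}+\frac h2\Big)\ =\ 1+\frac1{10M}.
\]
In both cases $\mathbb E[Y2^g]\ge1+\eta$ for an absolute constant $\eta\in(0,1)$. For $c=2(1+\eta)^{-1/g^*}$ we get $\mathbb E[Yc^g]\ge1$. By induction on $\mu$, a trial accepts with probability at least $\mathbb E[Yc^{g-\mu(I)}]\ge c^{-\mu(I)}$. We run $\lceil c^{\mu(I)}\rceil$ trials.
\end{proof}

As in~\cite{cygan}, the other parameterizations follow. Reduction~\ref{red:lp} does not increase $k-m(I)$. Once it is exhausted, $N(T)\setminus N(t)$ is a multiway cut for every terminal $t$. So either the answer is YES, or $k<|N(T)|-m(I)$ and hence $\mu(I)=2k-|N(T)|<k-m(I)$.

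\begin{corollary}
With the same constant $c<2$, \nmc can be solved in randomized time $O^*(c^{k-m(I)})$, and in particular in time $O^*(c^k)$.
\end{corollary}

\section{From \asat to 3-SAT}\label{sec:2sat}

Attaching a private terminal to every vertex turns \textsc{Vertex Cover} into \nmc~\cite{cygan}. For this special case we can go much further. It is convenient to allow weights.

\defproblem{\vclp}{A graph $G=(V,E)$ with positive integer weights $w$, and an integer $k$. The parameter is $\mu=2(k-LP)$, where $LP$ is the least weight of a fractional vertex cover.}{Is there a vertex cover of weight at most $k$?}

A \emph{half-cover} is a vector $y\in\{0,\frac12,1\}^V$ in which every edge $uv$ has non-negative \emph{slack} $y_u+y_v-1$. We identify it with the set of \emph{literals} ``$x_v=y_v$'' over its integral coordinates. Half-covers are closed under $\sqcap$, $\sqcup$ and $\ov$, defined as before with $\frac12$ as the missing label.

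By the Nemhauser--Trotter reduction~\cite{nt,lnrrs}, we may assume that the all-$\frac12$ vector is the only optimal half-cover. Every other half-cover then has \emph{surplus} $s(y)=2w\cdot y-w(V)\ge1$. A coordinatewise check shows that $s(x\ov y)\le s(x)+2s(y)$, and that
\begin{equation}\label{eq:vc}
s(x\ov y)=s(x)+2s(y)-2s(x\sqcap y)\qquad\text{for integral $x$.}
\end{equation}
Identity~\eqref{eq:vc} holds for every affine function in place of $s$.

For a set $A$ of literals, let $\cl(A)$ be inclusion-maximal among the half-covers of least surplus that contain $A$. The \emph{search tree} of a set $U\subseteq V$ has root $\emptyset$. At a node $z$ that leaves some vertex of $U$ undecided, we pick one such vertex, and the children are $\cl(z\cup\{\ell\})$ for its two literals $\ell$. We call $\ell$ the \emph{answer}. The surplus increases along every path, and by~\eqref{eq:vc} some leaf is contained in a minimum cover.

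\begin{lemma}\label{lem:agree}
If a node of a search tree is contained in a minimum cover $x$, then every half-cover $p$ contains at most $s(p)$ of the answers that lead to this node.
\end{lemma}
\begin{proof}
Let $q=x\sqcap p$. By~\eqref{eq:vc} and the minimality of $x$, we have $s(q)\le s(p)$. Let $z_0,\dots,z_j$ be the path to the node, and put $z_{j+1}=x$. The surplus is additive on subsets of $x$, so
\[
s(q\cap z_i)-s(q\cap z_{i-1})=s\big((q\cap z_i)\cup z_{i-1}\big)-s(z_{i-1}).
\]
By the choice of $z_{i-1}$ this is non-negative, and it is at least one if $q$ contains the $i$-th answer. Summing over $i$ proves the lemma.
\end{proof}

The following theorem plays the role of the sparsification lemma of~\cite{ipz}.

\begin{theorem}\label{thm:sparse}
For every $\varepsilon>0$, a randomized polynomial-time algorithm maps an instance of \vclp to a 3-CNF formula with $O_\varepsilon(\mu+1)$ variables. For a NO-instance the formula is unsatisfiable. For a YES-instance it is satisfiable with probability at least $2^{-\varepsilon\mu}$.
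\end{theorem}
\begin{proof}
Choose an integer $\lambda$ with $(1-1/\lambda)^2\ge2^{-\varepsilon}$ and $(1-1/\lambda)/\lambda\ge2^{-\varepsilon\lambda}$. Then choose $g$ with $\lambda(g+2)^{\lambda+1}\le2^{\varepsilon g}$. A \emph{move} takes a literal and a list of half-covers. With probability $1-1/\lambda$ it fixes the literal. Otherwise it fixes a random member of the list, or rejects if the list is empty. We then restart on the remaining instance. We regard the input weights as given in unary.

At each start we apply the Nemhauser--Trotter reduction, which settles the instance if $\mu\le0$. The dual program has a half-integral optimum, so we can compute integers $\omega_e\ge0$ with $\sum_{e\ni v}\omega_e=2w_v$ for all $v$. Then $s(y)=\sum_e\omega_e\operatorname{slack}_e(y)$. Let $F=\{e:\omega_e>0\}$, and call $e\in F$ \emph{soft} if $\omega_e\le\mu$. Our aim is to have $O_\varepsilon(\mu)$ soft edges.

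\emph{Stage 1.} For $Z\subseteq F$, let $\sigma_Z(y)$ be the total slack on $F\setminus Z$. To \emph{test} a literal $\ell$, start with $A=\{\ell\}$ and repeat the following. Among the half-covers containing $A$ that minimize $(s,\sigma_Z)$ lexicographically, take an inclusion-maximal one $y$.
\begin{itemize}
\item If $s(y)>\lambda$, declare $\ell$ \emph{heavy} with list $\{y\}$.
\item Otherwise, if $\sigma_Z(y)=0$, declare $\ell$ \emph{light} and put $y_\ell=y$.
\item Otherwise \emph{record} an edge $uv\in F\setminus Z$ with $y_u=1$ and $y_v>0$. If $y_v=1$, declare $\ell$ heavy with an empty list. If not, continue with $A=y\cup\{x_v=0\}$.
\end{itemize}
The pair $(s,\sigma_Z)$ increases in every round, and $\sigma_Z\le s$. So at most $3\lambda^2$ edges are recorded.

Start with $Z_0=\emptyset$. While some literal is heavy for $Z_i$, add the edges recorded in its test to obtain $Z_{i+1}$. Let $\sigma_i$ be the least value of $\sigma_{Z_i}$ on a minimum cover. In a YES-instance these are integers with $\mu\ge\sigma_0\ge\sigma_1\ge\dots\ge0$.

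Suppose that $\sigma_{i+1}=\sigma_i$. Then every minimum cover attaining $\sigma_i$ has no slack on the recorded edges. If such a cover contains $A$, then by~\eqref{eq:vc} overwriting it with $y$ gives another such cover, which therefore contains the next set $A$. So some minimum cover contains either the negation of the heavy literal or a member of its list.

If we reach $Z_{\lambda\mu}$, we choose $i<\lambda\mu$ at random and make the move with that negation and list. In a YES-instance, $\sigma_{i+1}=\sigma_i$ with probability at least $1-1/\lambda$. If we stop earlier, we have a set $Z$ with $|Z|\le3\lambda^3\mu$ for which all literals are light.

\emph{Stage 2.} For each literal $\ell$ on an endpoint of an edge of $Z$, let $U_\ell$ be the set of vertices decided by $y_\ell$. Build the search tree of $U_\ell$, stopping at nodes of surplus above $g$. Discard the nodes with more than $\lambda$ answers in $y_\ell$, as Lemma~\ref{lem:agree} allows. At most $(g+2)^{\lambda+1}$ leaves remain. Call those of surplus at most $g$ \emph{cheap}. If some literal of $y_\ell$ belongs to all cheap leaves, make the move with this literal and the list of the other leaves.

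Suppose that this happens for no $\ell$. Then each literal on $U_\ell$ lies in $y_\ell$ or in a cheap leaf. By Lemma~\ref{lem:agree}, some minimum cover contains a leaf of the full search tree of $U_\ell$ of depth at most $D=\lambda+g(g+2)^{\lambda+1}$. The child of a node $z$ with answer $\ell'$ has surplus at most $s(y_{\ell'}\ov z)\le\lambda+2s(z)$, so nodes of depth at most $D$ have bounded surplus. We \emph{mark} $Z$ and all edges of $F$ with positive slack in such a node, over all these $\ell$. There are $O_\varepsilon(\mu)$ marked edges. Each has positive slack in a half-cover of bounded surplus, so each has $\omega_e=O_\varepsilon(1)$.

\emph{Stage 3.} We claim that every unmarked edge $e=uv\in F$ has zero slack in some minimum cover. If $u\in U_\ell$ for a literal $\ell$ from Stage 2, then also $v\in U_\ell$, because $\sigma_Z(y_\ell)=0$. The leaf found above then proves the claim.

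Otherwise, consider the 2-CNF formula stating that all edges are covered and that the edges of $F\setminus Z$ have zero slack. Every $y_\ell$ is closed under its implications. So the set $P$ of literals implied by $x_u=0$ is consistent. It contains no literal on an endpoint of an edge of $Z$: the negation $\ell$ of such a literal would imply $x_u=1$, giving $u\in U_\ell$. Overwrite a minimum cover with $P$. All edges of $F$ that meet $P$ get zero slack, and the others are unchanged. This proves the claim.

If some soft edge $e=uv$ is unmarked, add $\mu+1$ to $w_u$, $w_v$ and $k$, and add $2(\mu+1)$ to $\omega_e$. By the claim the instance is equivalent. The parameter is unchanged and $e$ is no longer soft. We return to Stage 1 with the updated $\omega$.

\emph{Stage 4.} Now all soft edges are marked. A cover has weight at most $k$ exactly when the other edges of $F$ have zero slack and $\sum_{e\text{ soft}}\omega_e\operatorname{slack}_e\le\mu$. The covering and zero-slack conditions form a 2-CNF formula, which we project by resolution onto the endpoints of the soft edges. The sum has $O_\varepsilon(\mu)$ bounded terms, so a circuit of size $O_\varepsilon(\mu)$ checks it. Together they give the required formula.

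In a YES-instance, we choose a correct literal of gain at least one with probability at least $2^{-\varepsilon}$, and a correct half-cover of gain at least $t\in\{\lambda,g\}$ with probability at least $2^{-\varepsilon t}$. Both bounds include the factor $1-1/\lambda$ for the choice of $i$. Induction on $\mu$ completes the proof.
\end{proof}

Both \asat and \textsc{Odd Cycle Transversal} reduce to unweighted \vclp with $\mu=O(k)$~\cite{cygan,lnrrs}. Repeating the reduction $\lceil2^{\varepsilon\mu}\rceil$ times gives the following.

\begin{corollary}
Suppose that 3-SAT on $n$ variables can be solved in time $O^*(2^{\varepsilon n})$ for every $\varepsilon>0$, as announced in~\cite{openai,claude}. Then, for every $\varepsilon>0$, \vclp can be solved in randomized time $O^*(2^{\varepsilon(k-LP)})$, and \asat and \textsc{Odd Cycle Transversal} in randomized time $O^*(2^{\varepsilon k})$.
\end{corollary}

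\section{Conclusions}

We have shown that the bounds $4^{k-LP}$ and $2^k$ for \nmc are not optimal. If 3-SAT is subexponential, the natural target is $O^*(2^{\varepsilon(k-LP)})$ for every $\varepsilon>0$. We reach it for \textsc{Vertex Cover}, but not for \nmc in general. One obstacle is that recording the terminal of a vertex takes $\log|T|$ bits, so even an instance with $O(k)$ vertices has no evident encoding with $O(k)$ variables.

Both of our algorithms are randomized, and it would be interesting to derandomize them. Can the constant $c$ in Theorem~\ref{thm:main} be brought down to the value $1.84$ known for edge deletion?

\end{document}
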